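\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\Vor}{\mathop{\rm Vor}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example0}[thm]{Example}
\newtheorem{rem0}[thm]{Remark}
\newenvironment{exm}{\begin{example0}\rm}{\end{example0}}
\newenvironment{rem}{\begin{rem0}\rm}{\end{rem0}}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill$\Box$\vskip 6pt}
\title{The chromatic number of a lattice and the complement of a toric arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For a lattice $\Lambda\subset\R^n$, let $\chi(\Lambda)$ be the number of colors
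needed for the Voronoi cells of $\Lambda$ if cells with a common facet must be
colored differently. Reduction modulo $2\Lambda$ gives $\chi(\Lambda)\le 2^n$.
We prove that every lattice satisfies
$\chi(\Lambda)\le\lceil 2(2^n-1)/n\rceil$. It follows that
$\chi(\Lambda)\le 2^{n-1}$ for all $n\ge 3$, which answers a question of
Vallentin, Wei{\ss}bach and Zimmermann, and that no fixed positive fraction of
$2^n$ is attained in large dimension. The coloring is periodic, and comes from a
point lying deep in the complement of the toric arrangement defined by the
Voronoi vectors. The same bound holds for lattice tilings by centrally symmetric
convex polytopes and for lattice packings of centrally symmetric strictly convex
bodies.
\end{abstract}

\section{Introduction}\label{sec:intro}

A lattice $\Lambda$ in $\R^n$ divides space into its Voronoi cells, and this
tessellation can be colored like a map. The least number of colors is the
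chromatic number $\chi(\Lambda)$. Its systematic study was begun by Dutour
Sikiri\'c, Madore, Moustrou and Vallentin in \cite{dmmv}. They compute it for
several classical lattices, among them $E_8$ and the Leech lattice, and ask how
fast it can grow with $n$. They show that it can be as large as
$2^{(0.099-o(1))n}$, and that it is at most $2^n$. They also bound it by one more
than half the number of facets of a cell. For a generic lattice this is again
$2^n$.

Computations in small dimension suggest that $2^n$ is too large. The maximum of
$\chi(\Lambda)$ is $3$ in the plane and $4$ in dimension three. In \cite{vwz},
Vallentin, Wei{\ss}bach and Zimmermann treat all four-dimensional lattices by
computer, and find that the maximum is $7$. They ask whether $2^{n-1}$ is an upper
bound for all $n\ge 3$ (\cite{vwz}, Section 4, question (2)). We show that the
answer is yes, and that in fact one can save a factor of $n/2$ over $2^n$.

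It is a standard device to color a Cayley graph of an abelian group by cutting the
circle into arcs and pulling back along a character; see for example Katznelson
\cite{k}. One needs a character which keeps all the generators far from zero.
Finding one is a view-obstruction problem, of the kind studied by Schoenberg
\cite{s} and by Henze and Malikiosis \cite{hm}. Recently Alon, Buci\'c and Davies
\cite{abd} proved Schoenberg's conjecture on this problem, and used a variant of it
to color the unit distance graph of a typical norm. Theirs is the work closest to
our method. The view-obstruction statement we need, Theorem~\ref{thm:torus}, is a
weighted form of the theorem conjectured by Schoenberg, in which general position
is replaced by a bound on the weight of every subspace. We do not claim it as new
in substance, but we prove it in full. The new result is the bound for lattices. It
rests on the fact that the parity argument which gives $2^n$ applies in every
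subspace, so that the Voronoi vectors satisfy the required hypothesis with weights
of order $n/2^n$.

We do not decide whether $\chi(\Lambda)\le c^n$ for some $c<2$ and all large $n$.
In the last section we show that parity and a single character cannot give such a
bound: for arguments which use nothing else, our estimate is optimal up to a factor
of order $n$.

\section{Lattices and Toric Arrangements}\label{sec:lat}

Let $V$ be a Euclidean space of dimension $n\ge1$ and $\Lambda\subset V$ a lattice
of rank $n$, with dual lattice $\Lambda^*$. The Voronoi cell of $\Lambda$ is the
centrally symmetric polytope
$$P_\Lambda=\{x\in V \mid \ip{x}{x}\le\ip{x-v}{x-v}\mbox{ for all }v\in\Lambda\}.$$
Its translates by $\Lambda$ tile $V$. We denote by $\Vor(\Lambda)$ the set of those
$v\in\Lambda$ for which $P_\Lambda\cap(P_\Lambda+v)$ has dimension $n-1$. This set
is finite and symmetric, and we write $\Vor^+(\Lambda)$ for a subset containing one
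vector from each pair $\pm v$. Throughout, $S$ denotes a finite nonempty subset of
$\Lambda\setminus\{0\}$.

\begin{defn}
The graph $\Gamma(S)$ has vertex set $\Lambda$, and $x$ and $y$ are adjacent if
$x-y\in S$ or $y-x\in S$. Its chromatic number is denoted by $\chi(S)$. The
chromatic number of the lattice is $\chi(\Lambda)=\chi(\Vor^+(\Lambda))$. A coloring
is periodic if it is invariant under a sublattice of finite index.
\end{defn}

Every $v\in S$ defines a character $\theta\mapsto\ip{\theta}{v}\bmod\Z$ of the
compact torus $V/\Lambda^*$, and the kernels of these characters form a toric
arrangement. We use two invariants of this arrangement. The first measures how far a
point can be from all its members, and the second depends only on the linear
dependences in $S$. For $x\in\R$, let $\|x\|$ be the distance from $x$ to $\Z$.

\begin{defn}
The clearance $\kappa(S)$ and the density $a(S)$ are
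$$\kappa(S)=\max_{\theta\in V}\,\min_{v\in S}\|\ip{\theta}{v}\|,\qquad
a(S)=\max_{W\neq 0}\frac{|S\cap W|}{\dim W},$$
where $W$ runs over the nonzero linear subspaces of $V$.
\end{defn}

\begin{defn}
The set $S$ is simple modulo $2$ if the map $\Lambda\to\Lambda/2\Lambda$ is
injective on $S\cup\{0\}$.
\end{defn}

The general upper bounds known so far are the following. Only the last assertion
will be used, and only for $n=3$.

\begin{thm}\label{thm:known}
(Dutour Sikiri\'c, Madore, Moustrou and Vallentin, \cite{dmmv})
For every lattice of rank $n$,
$$\chi(\Lambda)\le|\Vor^+(\Lambda)|+1\le 2^n.$$
If $n$ is $2$ or $3$, then $\chi(\Lambda)\le n+1$.
\end{thm}

In Section~\ref{sec:chrom} we replace the number of Voronoi vectors by their
density:

\vskip .1in
\noindent{\bf Theorem} {\it Every lattice $\Lambda$ of rank $n$ has a periodic
coloring with $\lceil 2a(\Vor^+(\Lambda))\rceil$ colors, and
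$$\chi(\Lambda)\le\lceil 2a(\Vor^+(\Lambda))\rceil\le
\left\lceil\frac{2(2^n-1)}{n}\right\rceil.$$}

\noindent This settles the question in \cite{vwz}:

\vskip .1in
\noindent{\bf Corollary} {\it If $n\ge3$, then $\chi(\Lambda)\le 2^{n-1}$.}
\vskip .1in

The only property of $\Vor^+(\Lambda)$ which enters the proof is that it is simple
modulo $2$. For such sets we determine the smallest possible clearance up to a
factor $4n$:

\vskip .1in
\noindent{\bf Theorem} {\it Every $S\subset\Z^n$ which is simple modulo $2$ has
$\kappa(S)>n2^{-n-1}$. If $n\ge7$, there is such a set with
$\kappa(S)<n^22^{1-n}$.}

\section{Weighted Systems of Vectors}\label{sec:weights}

In this section $v_1,\ldots,v_m$ are nonzero vectors which span $V$. We write them
as columns with respect to an orthonormal basis.

\begin{defn}
Positive numbers $w_1,\ldots,w_m$ are admissible weights for $v_1,\ldots,v_m$ if
$$\sum_{i\,:\,v_i\in W}w_i\le\dim W$$
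for every linear subspace $W\subseteq V$.
\end{defn}

We call $B\subseteq\{1,\ldots,m\}$ a basis if the vectors $v_i$, $i\in B$, form a
basis of $V$. The first lemma is the usual greedy argument for matroids.

\begin{lem}\label{lem:greedy}
If $w_1,\ldots,w_m$ are admissible, then for all $s_1,\ldots,s_m\ge0$ there is a
basis $B$ such that
$$\sum_{i\in B}s_i\ge\sum_{i=1}^m w_is_i.$$
\end{lem}

\begin{proof}
Renumber so that $s_1\ge\cdots\ge s_m$, and let $B$ consist of the indices $i$ for
which $v_i$ is not in the span of $v_1,\ldots,v_{i-1}$. This is a basis. For
$r\ge0$ the set $I_r=\{i\mid s_i>r\}$ is an initial segment, so $|B\cap I_r|$ is the
dimension of the span of the $v_i$ with $i\in I_r$. By admissibility,
$|B\cap I_r|\ge\sum_{i\in I_r}w_i$. Integrating this inequality over $0\le r<\infty$
gives the assertion.
\end{proof}

For $t=(t_1,\ldots,t_m)$ with all $t_i>0$, we put
$$A(t)=\sum_{i=1}^m t_i\,v_iv_i^{T},\qquad
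\ell_i(t)=t_i\,\ip{A(t)^{-1}v_i}{v_i}.$$
The matrix $A(t)$ is positive definite, since the $v_i$ span $V$. The next
proposition is a one-sided, approximate form of the radial isotropic position of
Barthe \cite{bar} and Forster \cite{f}. As in \cite{bar}, the scalars are found by
minimizing the logarithm of a determinant.

\begin{prop}\label{prop:scale}
If $w_1,\ldots,w_m$ are admissible, then for every $\varepsilon>0$ there are
$t_1,\ldots,t_m>0$ such that $\ell_i(t)\ge w_i-\varepsilon$ for all $i$.
\end{prop}

\begin{proof}
For $s\in\R^m$ write $e^s=(e^{s_1},\ldots,e^{s_m})$, and consider the smooth function
$$G(s)=\log\det A(e^s)-\sum_{i=1}^m(w_i-\varepsilon)s_i.$$
The Cauchy--Binet formula gives
$$\det A(e^s)=\sum_{B}\det(v_i\mid i\in B)^2\cdot\exp\Big(\sum_{i\in B}s_i\Big),$$
the sum being over all bases. Let $c>0$ be the smallest of the numbers
$\det(v_i\mid i\in B)^2$. Keeping only the term provided by Lemma~\ref{lem:greedy},
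we get
$$G(s)\ge\log c+\varepsilon\sum_{i=1}^m s_i\qquad\mbox{for }s\in[0,\infty)^m.$$
Hence the restriction of $G$ to $[0,\infty)^m$ attains its minimum at some point
$s$. Put $t=e^s$. Increasing $s_i$ does not take us out of $[0,\infty)^m$, and
therefore
$$0\le\frac{\partial G}{\partial s_i}(s)
={\rm tr}\big(A(t)^{-1}\,t_iv_iv_i^T\big)-w_i+\varepsilon
=\ell_i(t)-w_i+\varepsilon$$
for every $i$.
\end{proof}

\section{The Complement of a Toric Arrangement}\label{sec:torus}

We now assume that the vectors lie in $\Lambda$. The goal of this section is the
following statement, whose relation to \cite{abd} was discussed in the introduction.

\begin{thm}\label{thm:torus}
Let $v_1,\ldots,v_m$ be nonzero vectors in $\Lambda$, with admissible weights
$w_1,\ldots,w_m$. There is $\theta\in V$ such that
$$\|\ip{\theta}{v_i}\|\ge \frac{w_i}{2}\qquad\mbox{for }1\le i\le m.$$
\end{thm}

\begin{rem}
The $i^{\rm th}$ condition removes a subset of measure $w_i$ from the torus.
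Comparing measures proves the theorem only when $\sum w_i\le1$, while admissible
weights can have sum as large as $n$. This is where the factor $n$ is gained.
\end{rem}

We need one more lemma. It is proved by a variational argument of the type used by
Bang \cite{ban} for the plank problem: one optimizes a quadratic function of
discrete variables, and then changes a single variable.

\begin{lem}\label{lem:nearest}
Suppose that $v_1,\ldots,v_m\in\Lambda\setminus\{0\}$ span $V$, and let
$t_1,\ldots,t_m>0$. There is $\theta\in V$ such that
$\|\ip{\theta}{v_i}\|\ge\ell_i(t)/2$ for all $i$.
\end{lem}

\begin{proof}
Write $A=A(t)$ and $\ell_i=\ell_i(t)$. For $\theta\in V$ and $z\in\Z^m$, put
$$E(\theta,z)=\sum_{j=1}^m t_j\Big(\ip{\theta}{v_j}-z_j-\frac12\Big)^2.$$
For fixed $\theta$, the minimum over $z$ is
$\sum_j t_j\|\ip{\theta}{v_j}-\frac12\|^2$. This is a continuous function on the
compact torus $V/\Lambda^*$. Hence $E$ attains its minimum on $V\times\Z^m$, say at
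$(\theta,z)$. Let $r_j=\ip{\theta}{v_j}-z_j-\frac12$. The gradient of $E$ with
respect to $\theta$ vanishes at this point, so
\begin{equation}\label{eq:grad}
\sum_{j=1}^m t_jr_jv_j=0.
\end{equation}

Fix $i$ and let $\eta=t_iA^{-1}v_i$. We have
$$\ip{\eta}{v_i}=\ell_i,\qquad
\sum_{j=1}^m t_j\ip{\eta}{v_j}^2=\ip{A\eta}{\eta}=t_i\ell_i.$$
For $\sigma=\pm1$, replace $\theta$ by $\theta+\sigma\eta$ and $z_i$ by
$z_i+\sigma$, leaving the other $z_j$ unchanged. Then $r_j$ is replaced by
$r_j+\sigma d_j$, where $d_j=\ip{\eta}{v_j}-\delta_{ij}$. From (\ref{eq:grad}) and
the two identities above we obtain
$$\sum_{j=1}^m t_jr_jd_j=-t_ir_i,\qquad
\sum_{j=1}^m t_jd_j^2=t_i\ell_i-2t_i\ell_i+t_i=t_i(1-\ell_i).$$
The value of $E$ therefore changes by $t_i(1-\ell_i-2\sigma r_i)$. This is
nonnegative for both signs, so $|r_i|\le(1-\ell_i)/2$. It follows that
$\ip{\theta}{v_i}=z_i+\frac12+r_i$ lies in the interval
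$[z_i+\ell_i/2,\;z_i+1-\ell_i/2]$. The point $\theta$ does not depend on $i$, so the
lemma is proved.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:torus}.}
After replacing $V$ by the span of the $v_i$, and $\Lambda$ by its intersection with
this span, we may assume that the $v_i$ span $V$. By Proposition~\ref{prop:scale}
and Lemma~\ref{lem:nearest}, the set
$$Z_\varepsilon=\{\theta\in V/\Lambda^*\mid
\|\ip{\theta}{v_i}\|\ge(w_i-\varepsilon)/2\mbox{ for all }i\}$$
is nonempty for every $\varepsilon>0$. These sets are compact and shrink as
$\varepsilon$ decreases. They have a common point, and it has the required
property.\hfill$\Box$\vskip 6pt

\begin{cor}\label{cor:kappa}
For every $S$ we have $\kappa(S)\ge 1/(2a(S))$.
\end{cor}

\begin{proof}
By the definition of $a(S)$, the constant weights $1/a(S)$ are admissible for the
elements of $S$.
\end{proof}

\section{The Chromatic Number}\label{sec:chrom}

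We first turn the point found in Section~\ref{sec:torus} into a coloring, and then
estimate the density of the Voronoi vectors.

\begin{prop}\label{prop:cayley}
The graph $\Gamma(S)$ has a periodic proper coloring with $k=\lceil2a(S)\rceil$
colors.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:kappa} there are integers $z_v$, for $v\in S$, such that the
system
$$z_v+\frac1k\le\ip{\theta}{v}\le z_v+1-\frac1k,\qquad v\in S,$$
has a solution $\theta\in V$. In the coordinates given by a basis of $\Lambda^*$,
this is a finite system of linear inequalities with rational coefficients. It
therefore has a rational solution, that is, a solution $\theta$ with
$N\theta\in\Lambda^*$ for some positive integer $N$.

Give $x\in\Lambda$ the color $j\in\{0,\ldots,k-1\}$ if the fractional part of
$\ip{\theta}{x}$ lies in $[j/k,(j+1)/k)$. This coloring is invariant under
$N\Lambda$. If $x$ and $y$ have the same color, then $\|\ip{\theta}{x-y}\|<1/k$, so
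neither $x-y$ nor $y-x$ belongs to $S$.
\end{proof}

\begin{lem}\label{lem:density}
If $S$ is simple modulo $2$, then $a(S)\le(2^n-1)/n$.
\end{lem}

\begin{proof}
Let $W$ be a subspace of dimension $d\ge1$ and let $M=\Lambda\cap W$, a free abelian
group of rank at most $d$. The elements of $(S\cap W)\cup\{0\}$ lie in $M$. They are
distinct modulo $2\Lambda$, hence also modulo $2M$, and so $|S\cap W|\le2^d-1$. The
quotient $(2^d-1)/d$ is the average of the numbers $1,2,\ldots,2^{d-1}$, so it
increases with $d$.
\end{proof}

The next lemma goes back to Minkowski and Voronoi. We give the argument in a form
which will also serve in Section~\ref{sec:other}.

\begin{lem}\label{lem:mink}
Let $P=-P$ be a convex polytope whose translates by $\Lambda$ tile $V$. Let $S$
contain one vector from each pair $\pm v$ in $\Lambda$ such that $P\cap(P+v)$ has
dimension $n-1$. Then $S$ is simple modulo $2$.
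\end{lem}

\begin{proof}
Let $v\in S$. The convex set $F=P\cap(P+v)$ is invariant under $x\mapsto v-x$, so
$v/2$ is in its relative interior. The tiles $P$ and $P+v$ lie on opposite sides of
the hyperplane containing $F$, and $v/2$ is in the relative interior of a facet of
each of them. Their union therefore contains a neighborhood of $v/2$. Tiles have
disjoint interiors and are the closures of their interiors, so no third tile
contains $v/2$.

If $v\in2\Lambda$, then $P+v/2$ is such a third tile, which is impossible. Suppose
now that $v'=v+2u$ is in $S$, with $u\in\Lambda$. From $v'/2\in P$ we get
$v/2\in P-u$. Hence $u=0$ or $u=-v$, that is, $v'=\pm v$. By the choice of $S$, this
means that $v'=v$.
\end{proof}

\begin{thm}\label{thm:main}
Every lattice $\Lambda$ of rank $n$ has a periodic coloring with
$\lceil 2a(\Vor^+(\Lambda))\rceil$ colors, and
$$\chi(\Lambda)\le\lceil 2a(\Vor^+(\Lambda))\rceil\le
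\left\lceil\frac{2(2^n-1)}{n}\right\rceil.$$
\end{thm}

\begin{proof}
The coloring and the first inequality are given by Proposition~\ref{prop:cayley}.
By Lemma~\ref{lem:mink} for $P=P_\Lambda$, the set $\Vor^+(\Lambda)$ is simple modulo
$2$. The second inequality now follows from Lemma~\ref{lem:density}.
\end{proof}

\begin{cor}\label{cor:half}
If $n\ge3$, then $\chi(\Lambda)\le2^{n-1}$ for every lattice $\Lambda$ of rank $n$.
\end{cor}

\begin{proof}
For $n\ge4$ we have $2(2^n-1)/n<2^{n-1}$. Since $2^{n-1}$ is an integer,
Theorem~\ref{thm:main} applies. For $n=3$, Theorem~\ref{thm:known} gives
$\chi(\Lambda)\le4$.
\end{proof}

\begin{exm}
The table compares the bounds in small dimension. The last row is taken from
\cite{dmmv} and \cite{vwz}.
$$\begin{array}{l|*{7}r}
n & 2&3&4&5&6&7&8\\ \hline
2^n & 4&8&16&32&64&128&256\\
\lceil 2(2^n-1)/n\rceil & 3&5&8&13&21&37&64\\
\max\chi(\Lambda) & 3&4&7& & & &
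\end{array}$$
In these three known cases, Theorem~\ref{thm:main} is within one of the true maximum.
\end{exm}

\begin{exm}
The first inequality in Theorem~\ref{thm:main} is attained in every dimension. For
the root lattice $A_n$ the Voronoi vectors are the roots (see \cite{dmmv}), so we may
take $\Vor^+(A_n)=\{e_i-e_j\mid 0\le i<j\le n\}$. The members of this set in a
subspace of dimension $d$ are the edges of a graph. If its components have
$d_1+1,\ldots,d_r+1$ vertices, then $\sum d_i\le d$, and there are at most
$\sum d_i(d_i+1)/2\le d(n+1)/2$ edges. Equality holds for the whole space, so the
density is $(n+1)/2$, and the theorem gives $\chi(A_n)\le n+1$. On the other hand,
the $n+1$ points $e_i-e_0$ are pairwise adjacent. The bound in terms of the number of
Voronoi vectors in Theorem~\ref{thm:known} is $n(n+1)/2+1$ in this case.
\end{exm}

\section{Sets which are Simple Modulo Two}\label{sec:other}

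The Euclidean description of the Voronoi cell played no role in
Section~\ref{sec:chrom}, and the same estimate holds for other adjacency graphs.

\begin{thm}\label{thm:other}
Let $K=-K$ be a convex body in $V$ whose translates by $\Lambda$ have disjoint
interiors, and let $k=\lceil2(2^n-1)/n\rceil$.

1. If $K$ is a polytope and the translates tile $V$, they can be colored
periodically with $k$ colors, so that any two whose intersection has dimension $n-1$
get different colors.

2. If $K$ is strictly convex, the translates can be colored periodically with $k$
colors, so that any two which touch get different colors.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cayley} and Lemma~\ref{lem:density}, it is enough to see
that the relevant vectors, taken up to sign, form a set which is simple modulo $2$
(if there are none, one color suffices). In the first case this is
Lemma~\ref{lem:mink}.

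In the second case, let $|\cdot|_K$ be the norm with unit ball $K$. Every nonzero
$v\in\Lambda$ has $|v|_K\ge2$, with equality exactly when $K$ and $K+v$ touch. Such a
vector is not in $2\Lambda$, because $|v/2|_K=1$. If $v$ and $v'$ are two such
vectors, congruent modulo $2\Lambda$ and with $v'\neq\pm v$, then $(v+v')/2$ is a
nonzero lattice vector. By strict convexity its norm is less than $2$, a
contradiction.
\end{proof}

Finally, we determine how much can be obtained from simplicity modulo $2$ by means
of one character.

\begin{thm}\label{thm:limit}
Every $S\subset\Z^n$ which is simple modulo $2$ has $\kappa(S)>n2^{-n-1}$. If
$n\ge7$, there is such a set with $\kappa(S)<n^22^{1-n}$.
\end{thm}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:kappa} and
Lemma~\ref{lem:density}.

For the second one, choose for each $T\subseteq\{1,\ldots,n\}$ a vector
$v_T\in\{0,\pm1\}^n$ with support $T$, all signs being independent and uniform. The
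set $S=\{v_T\mid T\neq\emptyset\}$ is simple modulo $2$. Put $\delta=n^22^{-n}$,
which is less than $1/2$ for $n\ge7$, and let
$$\psi(x)=\max\{0,\,1-\|x\|/\delta\}.$$
The Fourier series of $\psi$ converges absolutely. Its coefficients are
$\hat\psi(0)=\delta$ and $\hat\psi(j)=\sin^2(\pi j\delta)/(\pi^2j^2\delta)\ge0$ for
$j\neq0$. For a fixed $\theta\in\R^n$, the expected value of
$\sum_T\psi(\ip{\theta}{v_T})$ is therefore
$$\sum_{j\in\Z}\hat\psi(j)\sum_T\prod_{i\in T}\cos(2\pi j\theta_i)
=\sum_{j\in\Z}\hat\psi(j)\prod_{i=1}^n\big(1+\cos(2\pi j\theta_i)\big)
\ge\delta2^n=n^2.$$
Let $p_T$ be the probability that $\|\ip{\theta}{v_T}\|<\delta$. The empty set
contributes $1$ to the sum above, so $\sum_{T\neq\emptyset}p_T\ge n^2-1$. By
independence, the probability that $\|\ip{\theta}{v}\|\ge\delta$ for all $v\in S$ is
$\prod_{T\ne\emptyset}(1-p_T)\le e^{1-n^2}$.

The group $2^{-n}\Z^n/\Z^n$ has $2^{n^2}$ elements, and $2^{n^2}e^{1-n^2}<1$. Hence
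we can fix the signs so that for every $\theta'\in2^{-n}\Z^n$ some $v\in S$ has
$\|\ip{\theta'}{v}\|<\delta$. An arbitrary $\theta\in\R^n$ differs from such a
$\theta'$ by at most $2^{-n-1}$ in each coordinate. For the corresponding $v$ we get
$$\|\ip{\theta}{v}\|<\delta+n2^{-n-1}<2\delta,$$
and so $\kappa(S)<2\delta$.
\end{proof}

\begin{rem}
We do not assert that the set constructed above is the set of Voronoi vectors of a
lattice, and the theorem bounds its clearance, not its chromatic number. It shows
that a proof of $\chi(\Lambda)=o(2^n/n^2)$ must use either a further property of
Voronoi vectors or a different kind of coloring. The exponential growth rate of
$\max\chi(\Lambda)$ remains open.
\end{rem}

\begin{thebibliography}{9}

\bibitem{abd} N.~Alon, M.~Buci\'c, J.~Davies,
{\em Hadwiger--Nelson problem for typical norms},
preprint, arXiv:2609.36220 (2026).

\bibitem{ban} T.~Bang,
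{\em A solution of the ``plank problem''},
Proceedings of the A.M.S. \textbf{2} (1951), 990--993.

\bibitem{bar} F.~Barthe,
{\em On a reverse form of the Brascamp--Lieb inequality},
Inventiones Mathematicae \textbf{134} (1998), 335--361.

\bibitem{dmmv} M.~Dutour Sikiri\'c, D.~Madore, P.~Moustrou, F.~Vallentin,
{\em Coloring the Voronoi tessellation of lattices},
Journal of the London Mathematical Society \textbf{104} (2021), 1135--1171;
arXiv:1907.09751.

\bibitem{f} J.~Forster,
{\em A linear lower bound on the unbounded error probabilistic communication
complexity},
Journal of Computer and System Sciences \textbf{65} (2002), 612--625.

\bibitem{hm} M.~Henze, R.-D.~Malikiosis,
{\em On the covering radius of lattice zonotopes and its relation to
view-obstructions and the lonely runner conjecture},
Aequationes Mathematicae \textbf{91} (2017), 331--352.

\bibitem{k} Y.~Katznelson,
{\em Chromatic numbers of Cayley graphs on ${\bf Z}$ and recurrence},
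Combinatorica \textbf{21} (2001), 211--219.

\bibitem{s} I.~J.~Schoenberg,
{\em Extremum problems for the motions of a billiard ball II. The $L_\infty$ norm},
Indagationes Mathematicae \textbf{38} (1976), 263--279.

\bibitem{vwz} F.~Vallentin, S.~Wei{\ss}bach, M.~C.~Zimmermann,
{\em The chromatic number of 4-dimensional lattices},
arXiv:2407.03513 (2024).

\end{thebibliography}

\end{document}
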